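# Fixers of finite primitive groups and the square-root bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixer of a transitive permutation group is a subgroup that contains no derangement. Huang, Li and Xie determined the large fixers of the primitive groups with socle $\mathrm{PSL}_2(q)$. They conjectured that in an almost simple primitive group of degree $n$ with point stabiliser $H$, every fixer has order at most $|H|\sqrt n$. We prove this for all but finitely many groups, in a stronger form: every fixer has order $o(|H|\sqrt n)$, except when the socle is $\mathrm{PSL}_2(2^f)$ acting on pairs of points of the projective line. We deduce that the degree of an arbitrary primitive group is bounded by a fixed power of the index of any fixer.

## 1. Introduction

Let $G\leqslant \mathrm{Sym}(\Omega)$ be a finite transitive group of degree $n\geqslant 2$ with point stabiliser $H$. Jordan showed that some element of $G$ is a *derangement*, meaning that it fixes no point. We ask how small the index of a subgroup must be before it too is forced to contain a derangement.

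**Definition** ([7]). A subgroup $K\leqslant G$ is a *fixer* if each of its elements is conjugate to an element of $H$. We set
$$\rho_0(G)=\max_K\frac{|K|}{|H|\sqrt n}=\max_K\frac{\sqrt n}{|G:K|},$$
where $K$ runs over the fixers of $G$.

Fixers are the subgroups that are intersecting sets in the sense of Erdős–Ko–Rado theory, and they also arise in the study of Kronecker equivalence of number fields. Li, Pantangi, Song and Xie [11] conjectured an upper bound $O(|H|\sqrt n)$ for intersecting sets in quasiprimitive groups, and showed that no such bound holds for general transitive groups. Huang, Li and Xie proposed the following for subgroups.

**Conjecture 1** ([7, Conjectures 1 and 2]).

1. *$\rho_0(G)$ is bounded by an absolute constant for primitive groups $G$.*
2. *$\rho_0(G)\leqslant 1$ for every almost simple primitive group $G$.*

The main theorem of [7], offered as a first step towards part 2, classifies the fixers of order at least $|H|$ when the socle is $\mathrm{PSL}_2(q)$. It gives $\rho_0(G)<1/\sqrt2$ for these groups. The same bound is obtained for sporadic socles in [7] and for the Suzuki groups in [11]. Xie [17] classified the large fixers for the socle ${}^2G_2(q)$ and announced a sequel on $\mathrm{PSU}_3(q)$. For alternating socles, the bound in [7] covers the fixers that are maximal subgroups. To our knowledge, the conjecture has not been established for any family of groups of Lie rank greater than one.

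Our main result applies to all almost simple groups. Outside a finite set of groups, it locates every fixer whose order is within a constant factor of the conjectured bound.

**Theorem 2.** *For each $\varepsilon>0$ there is a number $N(\varepsilon)$ with the following property. Let $G$ be an almost simple primitive group of degree $n$ with point stabiliser $H$ and socle $T$, where $|T|\geqslant N(\varepsilon)$. Let $K$ be a fixer with $|K|\geqslant\varepsilon|H|\sqrt n$, or more generally with $|T:K\cap T|\leqslant\sqrt n/\varepsilon$. Then*

1. *$T=\mathrm{PSL}_2(q)$ with $q$ even, and $H\cap T=D_{2(q-1)}$;*
2. *$U\leqslant K\cap T\leqslant N_T(U)$ for some Sylow $2$-subgroup $U$ of $T$.*

The exception is genuine. There $N_T(U)$ is a fixer, and $\rho_0(T)\to1/\sqrt2$ as $q\to\infty$ by [11, Lemma 3.1]. So the constant $2$ in the next statement is best possible.

**Corollary 3.** *There is a finite set $\mathcal E$ of simple groups with the following property. If $G$ is primitive of degree $n$ and its socle is not a direct power of a member of $\mathcal E$, then every subgroup of index less than $\sqrt{2n}$ contains a derangement. Equivalently, $\rho_0(G)\leqslant1/\sqrt2$.*

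The exponent $1/2$ cannot be improved by discarding $\mathrm{PSL}_2(q)$. When the dimension and the degree of the field extension are large, the subfield actions in [7, Example 2.6] have fixers of index $n^{1/2+o(1)}$.

The next statement has no exceptions.

**Corollary 4.** *There is an absolute constant $c$ such that*

1. *$\rho_0(G)\leqslant c$ for every almost simple primitive group $G$;*
2. *$n\leqslant|G:K|^c$ for every primitive group $G$ of degree $n$ and every fixer $K$.*

For example, suppose $F_1/F$ is an extension of number fields with no intermediate field, and $F_2/F$ is Kronecker equivalent to it. Then $[F_1:F]\leqslant[F_2:F]^c$. See [5] for this connection and for earlier bounds of a qualitative kind.

In bounded rank, primitivity is not needed.

**Theorem 5.** *Fix $r$ and $\varepsilon>0$. Let $T$ be a sufficiently large simple group of Lie type of rank at most $r$, acting transitively on $n\geqslant2$ points with stabiliser $H$. If a fixer $K$ satisfies $|K|\geqslant\varepsilon|H|\sqrt n$, then $T=\mathrm{PSL}_2(q)$ with $q$ even, $H\leqslant D_{2(q-1)}$, and $K$ lies between a Sylow $2$-subgroup and its normaliser.*

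We do not compute $N(\varepsilon)$ or $\mathcal E$. Thus part 2 of Conjecture 1 remains open for finitely many groups, and part 1 remains open for the product actions built from finitely many simple groups.

The proof uses the classification of finite simple groups. Like the work of Fulman and Guralnick on derangements [4], it separates bounded from unbounded rank. In bounded rank and characteristic $p$, we show that $|K|_{p'}=O(|H|_{p'})$ and combine this with the theorems of Larsen and Pink [10]. In unbounded rank, we use two variants of Bochert's commutator argument (see [3, Theorem 3.3B]) to find elements of $K$ with prescribed eigenvalues or Jordan form.

Theorem 5 is proved in Section 3. Classical groups of large dimension are treated in Section 4 and alternating groups in Section 5. Theorem 2 and its corollaries are deduced in Section 6.

**Notation.** We write $a_p$ and $a_{p'}$ for the $p$-part and $p'$-part of an integer $a$. For a linear map $x$, $\nu(x)$ is the codimension of its largest eigenspace over the algebraic closure. We follow [9] for classical groups and for the Aschbacher collections $\mathcal C_1,\dots,\mathcal C_8,\mathcal S$.

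## 2. Preliminaries

### 2.1. First observations

For finite groups $X\leqslant Y$, put $\delta(X,Y)=|X|^2/|Y|$. If $n=|T:H|$ and $m=|T:K|$, then $\delta(K,T)/|H|=n/m^2$.

A *critical sequence* is an infinite sequence of triples $(T,H,K)$ in which $T$ is non-abelian simple, $|T|\to\infty$, $H$ is a proper subgroup of $T$, $K$ is a fixer for the action on the cosets of $H$, and
$$m^2=O(n),\qquad\text{equivalently}\qquad |H|=O(\delta(K,T)).\tag{1}$$
The symbols $O$, $o$, $\ll$, $\asymp$ and the word "bounded" refer to such a sequence. We pass to subsequences without comment. Note that $K\neq T$, by Jordan's theorem.

**Lemma 2.1.** *Let $\ell\ne p$ be primes, and let $X,Y$ be finite $\ell$-subgroups of $\mathrm{GL}(V)=\mathrm{GL}_d(\overline{\mathbb F}_p)$. Suppose each element of $X$ is conjugate to an element of $Y$.*

1. *We have $|X|\leqslant d^{3d}|Y|$.*
2. *If $\ell>d!$, then $|X|\leqslant|Y|$.*
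3. *If $\ell>d$, then $X$ is abelian, and its rank is at most the number of non-zero values of $\dim[V,y]$ for $y\in Y$.*

*Proof.* Conjugating $X$ and $Y$ separately, we may assume both are monomial. Let $X_0$ and $Y_0$ be their diagonal subgroups, and let $t$ be the largest power of $\ell$ not exceeding $d$. Then $y^t\in Y_0$ for all $y\in Y$. Hence $X_1=\{x^t:x\in X_0\}$ is covered by the $d!$ groups obtained from $Y_0$ by permuting coordinates. Since $|X:X_1|\leqslant d!\,t^d$, part 1 follows.

If $\ell>d$ then $X=X_1$. An $\ell$-group is not a union of $\ell$ or fewer proper subgroups, and this gives part 2.

For part 3, we may assume $X$ is elementary abelian of rank $a$. Intersecting successively with kernels of coordinate characters gives a chain of $a$ non-trivial subgroups with distinct supports. Each of these has an element moving every coordinate in its support, because it is not a union of $d$ proper subgroups. ∎

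**Lemma 2.2.** *Let $X\leqslant G_1\times\dots\times G_t$ have projections $X_i$. There are normal subgroups $N_i,N_i'$ of $X_i$ with*
$$|X|^2=\prod_i|N_i||N_i'|$$
*and the following property. If $S_i\trianglelefteq X_i$ is quasisimple and $C_{G_i}(S_i)=Z(G_i)$, then either $S_i\leqslant X$ or $|N_i||N_i'|\leqslant|G_i||Z(G_i)|$.*

*Proof.* Let $N_i$ be the $i$th projection of the subgroup of $X$ that is trivial in all earlier coordinates. Define $N_i'$ in the same way using the later coordinates. Then $|X|=\prod|N_i|=\prod|N_i'|$ and $[N_i,N_i']\leqslant X\cap G_i$. So if both $N_i$ and $N_i'$ contain $S_i$, then $S_i\leqslant X$. A normal subgroup of $X_i$ that does not contain $S_i$ centralises it, and hence lies in $Z(G_i)$. ∎

### 2.2. Unipotent elements

**Lemma 2.3.** *Let $j\geqslant2$ and $a=\lfloor b/2j\rfloor$, and let $\mathbb F$ be a finite field. Let $R$ be a subgroup of index less than $|\mathbb F|^{a^2/4}$ in the upper unitriangular subgroup of $\mathrm{SL}_b(\mathbb F)$. Then $R$ contains an element with Jordan form $(j,1^{b-j})$.*

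*Proof.* Choose disjoint intervals $I_1<M_1<I_2<\dots<M_{j-1}<I_j$ of length $a$ in $\{1,\dots,b\}$. Fix $i<j$. For $\mu\in M_i$, define two additive groups.

- $A_\mu\leqslant\mathbb F^{I_i}$ consists of the $\mu$th columns of the matrices $A$ that are supported on $I_i\times M_i$, vanish in the columns after $\mu$, and satisfy $1+A\in R$.
- $B_\mu\leqslant\mathbb F^{I_{i+1}}$ consists of the $\mu$th rows of the matrices $B$ that are supported on $M_i\times I_{i+1}$, vanish in the rows before $\mu$, and satisfy $1+B\in R$.

The product of the indices of the $A_\mu$ is at most the index of $R$, and likewise for the $B_\mu$. So for some $\mu$, both $A_\mu$ and $B_\mu$ have index less than $|\mathbb F|^{a/2}$. Call these groups $A^{(i)}$ and $B^{(i)}$. Each spans a space of dimension greater than $a/2$.

The commutator of $1+A$ and $1+B$ is $1+AB$. Hence $1+v\varphi\in R$ for all columns $v\in A^{(i)}$ and rows $\varphi\in B^{(i)}$. By dimensions, we can choose non-zero $v_i\in A^{(i)}$ and $\varphi_i\in B^{(i)}$ with $\varphi_iv_{i+1}\ne0$ for $i<j-1$. Then $R$ contains
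$$(1+v_{j-1}\varphi_{j-1})\cdots(1+v_1\varphi_1)=1+\sum_i v_i\varphi_i.$$
The sum has rank $j-1$, and its $(j-1)$th power is non-zero. ∎

We will use the following fact repeatedly.

$(*)$ *Suppose a unipotent element $x$ permutes $s$ direct summands cyclically. Then its Jordan block sizes on their sum are $s$ times those of $x^s$ on one summand.*

**Lemma 2.4.** *Let $T$ be one of the following:*

- *$\mathrm{SL}_d(q)$ or $\mathrm{SU}_d(q)$ with $d\geqslant3$;*
- *$\mathrm{Sp}_d(q)$ with $d\geqslant6$, or with $d=4$ and $q$ odd;*
- *$\Omega^\epsilon_d(q)$ with $d\geqslant7$, where $q$ is odd if $d$ is odd.*

*Let $H$ be a subgroup of the corresponding algebraic group that permutes the summands of a decomposition $V_1\oplus\dots\oplus V_t$ of the natural module, with $t\geqslant2$. In the symplectic and orthogonal cases, assume that the summands are mutually orthogonal, or that $t=2$ and both are totally singular. Then some unipotent Jordan form occurs in $T$ but not in $H$.*

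*Proof.* Suppose first that $H$ is intransitive on the summands, so that it fixes two complementary proper subspaces. Then $H$ has no element with a single Jordan block. This suffices unless $T$ is orthogonal and $d$ is even. In that case $H$ misses one of the forms $(d-1,1)$ and $(d-3,3)$ if $p$ is odd, and one of $(d-2,2)$ and $(d-4,4)$ if $p=2$.

Now suppose $H$ is transitive. By $(*)$, a block of size $j>d/2$ can occur in $H$ only if $p\mid j$. In the linear and unitary cases, one of $(d)$ and $(d-1,1)$ is therefore missing.

In the other cases, let $j_0$ be the largest block size of a regular unipotent element. Blocks of sizes $j_0$ and $j_0-2$ occur in $T$. If $p$ is odd, one of these sizes is prime to $p$ and exceeds $d/2$.

Let $p=2$, and suppose the summands are mutually orthogonal. Choose $j\in\{j_0,j_0-2\}$ with $j\equiv2\pmod4$, and note that $j>d/2$. If $x\in H$ has a block of size $j$, then by $(*)$ the element $x^2$ has a block of odd size $j/2>\frac12\dim V_i$ on some $V_i$. This is impossible, since blocks of odd size occur in pairs in a symplectic group.

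Finally, let $p=2$ and suppose there are two totally singular summands. An element fixing both has all its block multiplicities even, and an element interchanging them has no block of size $1$. So $H$ misses $(2,1^{d-2})$ in the symplectic case and $(4,2,1^{d-6})$ in the orthogonal case. ∎

For $\Omega_8^+(q)$, the Jordan forms of the regular and subregular classes suffice in every paragraph of this proof except the last.

## 3. Groups of Lie type of bounded rank

Let $(T,H,K)$ be a critical sequence with $T=O^{p'}(\mathbf G^F)$. Here $\mathbf G$ is a simple adjoint algebraic group of fixed type and rank $r$, and $F$ is a Steinberg endomorphism. We do not assume that $H$ is maximal.

Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice. Then $q\to\infty$ and $|T|\asymp q^r|T|_p^2$. Also $|\mathbf S^F|\asymp q^r$ for every $F$-stable maximal torus $\mathbf S$.

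### 3.1. Orders

**Lemma 3.1.** *There are an $F$-stable maximal torus $\mathbf S$ and a subgroup $R\leqslant H\cap\mathbf S$ such that*
$$|H|_{p'}\,|O_p(H)|\ll|H|_p\,|R|.$$

*Proof.* The group $H$ is linear of bounded degree in characteristic $p$. By [10, Theorem 0.2], it has normal subgroups $H_3\leqslant H_2\leqslant H_1$ such that $|H:H_1|$ is bounded, $H_1/H_2$ is a direct product of simple groups of Lie type in characteristic $p$, $H_2/H_3$ is an abelian $p'$-group, and $H_3$ is a $p$-group. The number and the ranks of the simple factors are bounded, since for $\ell\neq p$ the $\ell$-subgroups of $H$ have bounded sectional rank.

Let $B\leqslant H_1$ be the preimage of a product of Borel subgroups of these factors. Then $B$ is soluble, and
$$|H:B|\ll|H_1/H_2|_p\leqslant|H|_p/|O_p(H)|.$$
By Jordan's theorem on linear groups, a Hall $p'$-subgroup of $B$ has an abelian subgroup of bounded index. This abelian group normalises an $F$-stable maximal torus $\mathbf S$, by [15, II.5.16]. Take $R$ to be its intersection with $\mathbf S$. ∎

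**Lemma 3.2.** *The numbers $m_p$, $|O_p(H)|$, $|\mathbf S^F:R|$ and $|H|_{p'}/|K|_{p'}$ are bounded.*

*Proof.* Apply parts 1 and 2 of Lemma 2.1 to the Sylow subgroups of $K$ and $H$ in the adjoint representation. This gives $|K|_{p'}\ll|H|_{p'}$. By (1) and Lemma 3.1,
$$1\ll\frac{\delta(K,T)}{|H|}\asymp\frac{|K|_{p'}^2}{m_p^2\,q^r\,|H|}\ll\left(\frac{|K|_{p'}}{|H|_{p'}}\right)^{2}\frac{1}{m_p^2\,|O_p(H)|\,|\mathbf S^F:R|}.$$
The lemma follows. ∎

**Lemma 3.3.** *The group $K$ contains a regular unipotent element. If $T$ is not a Suzuki group, a Ree group or an odd-dimensional unitary group, then $K$ meets every unipotent class of $T$. If $T=\mathrm{PSU}_d(q)$, then $K$ contains an element with Jordan form $(d-1,1)$. The same statements hold for $H$.*

*Proof.* Choose a Sylow $p$-subgroup $U$ of $T$ with $|U:U\cap K|=m_p$. The proportion of regular elements in $U$ tends to $1$, which gives the first assertion. If $p\to\infty$ then $U\leqslant K$. So we may assume that $q=p^f$ with $p$ fixed and $f\to\infty$.

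For the groups in the second assertion, $U$ is a product of boundedly many root subgroups $E$, each of which is an $\mathbb F_q$-space. The sum of the positive coroots gives elements $h(\lambda)\in T$, for $\lambda\in\mathbb F_q^\times$. The element $h(\lambda)$ acts on $E$ as multiplication by $\lambda^{k_E}$, where $k_E$ is a bounded positive integer.

Let $x=\prod x_E\in U$, and consider the conditions $\lambda^{k_E}x_E\in K\cap E$. They form a bounded system of homogeneous equations of bounded degree over $\mathbb F_p$ in the $f$ coordinates of $\lambda$. By the Chevalley–Warning theorem, there is a solution $\lambda\neq0$ once $f$ is large. Then $x^{h(\lambda)}\in K$.

For $\mathrm{PSU}_d(q)$ with $d$ odd, apply this argument in the subgroup $\mathrm{SU}_{d-1}(q)$. The statements pass to $H$ because $K$ is a fixer. ∎

### 3.2. The point stabiliser

If $\mathbf Z$ is an $F$-stable torus, the characters trivial on $\mathbf Z^F$ are those in the image of $F-1$. On characters, $F$ acts as $q$ times an isometry. This gives the following.

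$(\dagger)$ *For large $q$, a fixed non-trivial character of $\mathbf Z$ is non-trivial on every subgroup of bounded index in $\mathbf Z^F$.*

**Lemma 3.4.** *The group $\mathbf X=\langle\mathbf S^h:h\in H\rangle$ is a proper reductive subgroup of $\mathbf G$, and $N_{\mathbf G}(\mathbf X)$ lies in no proper parabolic subgroup.*

*Proof.* By [10, Theorem 0.5], there is a representation of $\mathbf G$, depending only on its type, with the following property. Either $H$ fixes a subspace that is not fixed by $\mathbf G$, or $(\mathbf G^{F'})'\leqslant H\leqslant\mathbf G^{F'}$ for some Steinberg endomorphism $F'$.

In the second case, let $q'$ be the parameter of $F'$. Then $q^r\ll|R|\ll q'^{\,r}$, so $|T:H|$ is bounded. This is impossible, since $T$ is simple and $|T|\to\infty$. In the first case, $(\dagger)$ shows that distinct weights of $\mathbf S$ remain distinct on $R$. So the subspace is fixed by $\mathbf S$, and hence by $\mathbf X$. Thus $\mathbf X$ is a proper connected $F$-stable subgroup.

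Suppose $\mathbf X$ is not reductive. By the Borel–Tits theorem, $H\mathbf X$ lies in a proper $F$-stable parabolic subgroup $\mathbf P=\mathbf Q\mathbf L$, with unipotent radical $\mathbf Q$ and Levi factor $\mathbf L\geqslant\mathbf S$. Put $\mathbf Z=Z(\mathbf L)^\circ$.

The group $H\cap\mathbf Q\leqslant O_p(H)$ has bounded order, so its centraliser $R_1$ in $R\cap\mathbf Z$ has bounded index in $\mathbf Z^F$. By $(\dagger)$ we have $C_{\mathbf P}(R_1)=\mathbf L$, and hence $H\cap\mathbf Q=1$. Then $[H,R_1]\leqslant H\cap\mathbf Q=1$, so $H\leqslant\mathbf L$. This contradicts Lemma 3.3, since a proper Levi subgroup contains no regular unipotent element of $\mathbf G$.

Finally, $N_{\mathbf G}(\mathbf X)$ is generated by $\mathbf X$ and elements normalising $\mathbf S$. If it lay in a proper parabolic subgroup, it would lie in the Levi factor containing $\mathbf S$. This gives the same contradiction. ∎

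**Lemma 3.5.** *Let $q$ be even, and let $T=\mathrm{Sp}_d(q)$ with $d\geqslant4$, or $T=G_2(q)<\mathrm{Sp}_6(q)$. Then $H$ preserves no quadratic form over $\mathbb F_q$ that polarises to the symplectic form $\beta$.*

*Proof.* Here we regard $\mathbf G$ as a subgroup of $\mathrm{Sp}_d(\overline{\mathbb F}_2)$. Suppose $H$ preserves such a form $\mathcal Q$, and let $x\in H$ be regular unipotent. It has a single Jordan block, so it lies outside the identity component of $\mathrm O(\mathcal Q)$.

By the Lang–Steinberg theorem, $x=g^{-1}F(g)$ for some $g\in\mathbf G$. Then $x'=gxg^{-1}$ lies in $T$ and preserves $\mathcal Q'=\mathcal Q\circ g^{-1}$. The form $\mathcal Q'$ is defined over $\mathbb F_q$ and has the opposite type to $\mathcal Q$.

Every $x'$-invariant form polarising to $\beta$ equals $\mathcal Q'+\beta(v,\cdot)^2$ for some vector $v$ fixed by $x'$. Write $v=(x'-1)w$. Then $\mathcal Q'(v)=\beta(v,w)=0$, because $w\in\ker(x'-1)^2\leqslant\operatorname{im}(x'-1)\leqslant v^\perp$. So all these forms have the type of $\mathcal Q'$. Hence $x'$ is not conjugate into $H$, contrary to Lemma 3.3. ∎

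### 3.3. Proof of Theorem 5

It suffices to establish the conclusion along a subsequence of each critical sequence. Recall that $H\leqslant N_{\mathbf G}(\mathbf X)$.

*Case 1. $T$ is classical, other than $\mathrm{PSL}_2(q)$ and $\mathrm{Sp}_4(2^f)$, or $T={}^3D_4(q)$.*

The natural module is a direct sum of pairwise non-isomorphic irreducible modules for the preimage of $\mathbf X$, and $H$ permutes these summands. If there is only one, then $p=2$ and $\mathbf X$ is $\mathrm{SO}_d<\mathrm{Sp}_d$. This is excluded by Lemma 3.5.

Otherwise, in the symplectic and orthogonal cases, merge each totally singular summand with its dual, unless this would leave a single summand. Now Lemma 2.4 contradicts Lemma 3.3. For unitary groups, only the forms $(d)$ and $(d-1,1)$ are needed. For ${}^3D_4(q)$, the regular and subregular classes are $F$-stable, and $\mathbf X$ cannot be of type $A_3T_1$, so the remark after Lemma 2.4 applies.

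*Case 2. $T=\mathrm{Sp}_4(2^f)$.*

The roots of $\mathbf X$ are all long or all short. After applying a graph automorphism, we may assume they are short. Then $H$ normalises the $F$-stable subgroup $\mathrm{SO}_4$ generated by $\mathbf S$ and its short root subgroups. This contradicts Lemma 3.5.

*Case 3. $\mathbf G$ is exceptional.*

By Lemma 3.4, $H\mathbf X$ lies in a maximal closed subgroup $\mathbf M$ that is reductive of maximal rank. Since $\mathbf M$ contains a regular unipotent element, [14, Theorem A] shows that $(\mathbf G,\mathbf M,p)$ is one of
$$(G_2,A_2.2,2),\quad(F_4,D_4.S_3,3),\quad(E_6,D_4T_2.S_3,3),\quad(E_7,E_6T_1.2,2),\quad(E_7,A_1^7.\mathrm{PSL}_3(2),7).$$

In the first case, $\mathbf M$ is $F$-stable because it is determined by $\mathbf S$. It preserves a unique quadratic form polarising to $\beta$ on the $6$-dimensional module, contrary to Lemma 3.5. In each remaining case we give a unipotent element of $T$ that is not conjugate into $\mathbf M$, contradicting Lemma 3.3.

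For $F_4$ and $E_6$, the $27$-dimensional module splits under $\mathbf M^\circ$ as $8+8+8+1+1+1$. A $3$-element of $\mathbf M\setminus\mathbf M^\circ$ permutes both triples of summands cyclically. So the block sizes of a unipotent element of $\mathbf M$ are all at most $8$, or all divisible by $3$. A regular unipotent element of $B_4(q)\leqslant F_4(q)$ has blocks of sizes $9$ and $1$.

For $E_7$, the $56$-dimensional module splits under $\mathbf M^\circ$ as $27+27+1+1$, or as seven summands of dimension $8$. A $p$-element of $\mathbf M\setminus\mathbf M^\circ$ fixes no summand, so all its block sizes are divisible by $p$.

If $p=2$, take a regular unipotent element of a Levi subgroup $A_6$. It has a block of size $7$. It is distinguished in $A_6$, so it is not conjugate into the Levi subgroup $E_6T_1$. If $p=7$, take a regular unipotent element of a Levi subgroup $E_6$. It has a block of size $1$, and it is not conjugate into $A_1^7$ because it has order $49$.

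*Case 4. $T$ is $\mathrm{PSL}_2(q)$ or a Suzuki group.*

Here $\mathbf X=\mathbf S$. As $H\leqslant N_T(\mathbf S)$ has order divisible by $p$, we have $p=2$. Since $m_2$ is bounded, the subgroup lists of Dickson and Suzuki [16] show that $K$ lies in a Borel subgroup $N_T(U)$. So $K=(K\cap U){:}A$ with $A$ cyclic, and $|A|\gg|R|\gg q^r$ by Lemma 3.2.

Non-conjugate maximal tori of $T$ have coprime orders. Hence $\mathbf S$ is maximally split, and $N_T(\mathbf S)$ is dihedral of twice odd order. This excludes the Suzuki groups, whose regular unipotent elements have order $4$. Thus $T=\mathrm{PSL}_2(q)$ and $H\leqslant D_{2(q-1)}$. Finally, $|A|\gg q$ implies that $A$ acts irreducibly on $U$, so $U\leqslant K$. ∎

## 4. Classical groups of large dimension

**Proposition 4.1.** *There is no critical sequence in which each $T$ acts as the socle of a primitive classical group of dimension $d$, with $d\to\infty$.*

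Suppose there is one. Taking preimages changes neither $n$ nor $m$. So we may take $T$ to be $\mathrm{SL}_d(q)$, $\mathrm{SU}_d(q)$, $\mathrm{Sp}_d(q)$ or $\Omega_d^\epsilon(q)$, with natural module $V$ over $\mathbb F_{q^u}$. Here $u=2$ in the unitary case and $u=1$ otherwise. Put $\kappa=1$ in the linear case and $\kappa=2$ otherwise.

Let $I(V)$ be the full isometry group. In the linear case $I(V)=\mathrm{GL}(V)$, and every subspace counts as totally singular. Write $\lg$ for $\log_q$. Both $\lg|T|$ and $\lg|I(V)|$ equal $D(d)+O(1)$, where
$$D(x)=\begin{cases}x^2&\text{in the linear and unitary cases,}\\ x(x+1)/2&\text{in the symplectic case,}\\ x(x-1)/2&\text{in the orthogonal case.}\end{cases}$$

By Aschbacher's theorem [1], $H$ comes from one of the collections $\mathcal C_1,\dots,\mathcal C_8$ described in [9, Chapter 4], or from $\mathcal S$. By [12, Theorem 4.1] and [6, Theorem 7.1], a member of $\mathcal S$ in dimension $d>10$ satisfies one of the following.

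- Modulo scalars, it is alternating or symmetric of degree $d+1$ or $d+2$, acting on the fully deleted permutation module.
- It has order $q^{O(d)}$, and $\nu(x)\geqslant\sqrt d/2$ for all its non-scalar elements $x$.

### 4.1. The structure of a subgroup

**Lemma 4.2.** *There is an absolute constant $C$ such that every irreducible subgroup $Y$ of a classical group $I(V')$ of dimension $b$ satisfies one of the following.*

1. *$|Y|^2\leqslant|I(V')|\,q^{Cb}$.*
2. *$b\geqslant100$, and $Y$ has a normal subgroup that is either the quasisimple classical group $\Omega(V')$, or $\Omega_b^\pm(q)$ with $V'$ symplectic and $q$ even.*

*Proof.* We may assume $b\geqslant100$, and we apply Aschbacher's theorem. By [9, Chapter 4] and the bounds just quoted, the members of $\mathcal C_2,\dots,\mathcal C_8,\mathcal S$ have order at most $|I(V')|^{1/2}q^{O(b)}$. The only exception is $\mathrm O_b^\pm(q)<\mathrm{Sp}_b(q)$, and there we apply the theorem a second time. ∎

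Choose a maximal chain $0=W_0<\dots<W_t=W$ of $K$-invariant totally singular subspaces, and put $d_i=\dim W_i/W_{i-1}$. Let $V_0=W^\perp/W$, with $V_0=0$ in the linear case, and put $d_0=\dim V_0$. The stabiliser of the chain in $I(V)$ is $QL$, where $Q$ is the unipotent radical and
$$L=\prod_{i=1}^t\mathrm{GL}_{d_i}(q^u)\times I(V_0).$$
Let $X$ be the image of $K$ in $L$, and put $\omega=\lg|Q:K\cap Q|$.

**Lemma 4.3.** *There are a set $\mathcal B\subseteq\{1,\dots,t\}$ and an integer $c\geqslant0$ with the following properties, where $s=d-c-\kappa\sum_{i\in\mathcal B}d_i$.*

1. *If $i\in\mathcal B$, then $d_i\geqslant100$ and $X$ contains the factor $\mathrm{SL}_{d_i}(q^u)$.*
2. *If $c>0$, then $c\geqslant100$, and $K$ normalises a quasisimple classical group $S_*$ acting naturally on a $c$-dimensional composition factor of $V_0$. Each element of $S_*$ is induced by an element of $K$ that is trivial on the other composition factors of $V$. The groups $S_*$ and $T$ are of the same kind, except that when $p=2$ one may be symplectic and the other orthogonal.*
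3. *We have*
$$\lg\delta(K,T)\leqslant u\sum_{i\in\mathcal B}d_i^2+D(c)-2\omega+O(s+1).\tag{2}$$
4. *If $c>0$, then at least one of the following holds: $S_*=\Omega(V_0)\leqslant X$; or $T$ is orthogonal and $S_*$ is symplectic; or $c/2$ may be subtracted from the right side of (2).*

*Proof.* Since $|Q|^2|L|\leqslant|I(V)|$, we have $\lg\delta(K,T)\leqslant\lg\delta(X,L)-2\omega+O(1)$.

The space $V_0$ has no non-zero invariant totally singular subspace. If it is orthogonal with $p=2$ and $K$ fixes a non-singular vector $v$, put $V_0'=v^\perp/\langle v\rangle$, regarded as a symplectic space. Otherwise put $V_0'=V_0$. In both cases $V_0'$ has no non-zero invariant totally isotropic subspace. So it is an orthogonal sum of non-degenerate irreducible submodules $U_j$.

With kernel of order at most $2$, the group $X$ maps to $\prod\mathrm{GL}_{d_i}(q^u)\times\prod I(U_j)$. We apply Lemma 2.2 to the image.

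Let $\mathcal B$ be the set of all $i$ satisfying part 1. The $i$th factor contributes at most $ud_i^2$ to $\lg\delta(X,L)$ if $i\in\mathcal B$. By Lemmas 2.2 and 4.2, it contributes at most $O(d_i)$ if $i\notin\mathcal B$. It remains to bound the contribution of $V_0$, which is
$$\gamma=\sum_j\lg(|N_j||N_j'|)-D(d_0)+O(1).$$

If every $U_j$ has dimension at most $d_0/2$, then $\gamma\leqslant O(d_0)$ and we take $c=0$. Otherwise let $U_*$ have dimension $b>d_0/2$, and put $z=d_0-b$. Since $D(d_0)=D(b)+D(z)+ubz$, we obtain
$$\gamma\leqslant\lg(|N_*||N_*'|)-D(b)-ubz+uz^2/2+O(z+1).$$

Lemmas 2.2 and 4.2 leave two possibilities. The first is that $\lg(|N_*||N_*'|)\leqslant D(b)+O(b)$. Then $\gamma\leqslant O(d_0)$, and again we take $c=0$.

The second is that part 2 holds with $c=b$. Then $\lg|S_*|=D(c)+\sigma c+O(1)$. Here $\sigma=0$ if $S_*$ and $T$ are of the same kind, $\sigma=-1$ if only $S_*$ is orthogonal, and $\sigma=1$ if only $T$ is orthogonal. Thus
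$$\gamma\leqslant D(c)+\bigl(2\sigma c-ucz+uz^2/2\bigr)+O(z+1).$$
If $\sigma=1$, then $u=1$ and $2\leqslant z<c$, so the bracket is at most $2z$. If $\sigma\leqslant0$, the bracket is at most $2\sigma c-cz/2$. This is at most $-c/2$ unless $\sigma=z=0$. Parts 3 and 4 follow. ∎

Every $p'$-element of the groups in parts 1 and 2 lifts to a $p'$-element of $K$. We use two kinds of such elements, whose existence follows from Zsigmondy's theorem.

**The elements $g_e$.** Let $e\geqslant3$ be odd, with $e\leqslant d_i$ for some $i\in\mathcal B$, or with $e\leqslant c/2-1$. Take an element of $\mathrm{SL}_e(q^u)$ whose order is a primitive prime divisor of $q^e-1$, and lift it to $g_e\in K$. The non-trivial eigenvalues of $g_e$ are simple, and $\dim[V,g_e]=\kappa e$.

In the linear case $[V,g_e]$ is irreducible, and we also allow $e=d_i$ of either parity. In the other cases $[V,g_e]$ is the sum of a dual pair of non-isomorphic irreducible modules. So if $g_e$ fixes each summand of an orthogonal decomposition of $V$, then $[V,g_e]$ lies in a single summand.

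**The elements $h$.** If $c>0$, there is a $p'$-element $h\in K$ such that $[V,h]$ is the sum of one or two non-degenerate irreducible modules, of distinct dimensions exceeding $c/3$. We can arrange that $\dim[V,h]=c$, or that $\dim[V,h]=c-1$ when $S_*$ is odd-dimensional orthogonal.

If $T$ is orthogonal, each of these irreducible modules has minus type. If in addition $S_*$ is symplectic or odd-dimensional, then both one and two summands are possible, so we may choose the type of $[V,h]$.

**Lemma 4.4.** *Suppose $T$ is not linear.*

1. *If $H$ fixes a totally singular $k$-space, then $c\leqslant d-2k$.*
2. *If $H$ fixes a non-degenerate $k$-space with $1\leqslant k\leqslant c/3$, then $c\leqslant d-k$. The inequality is strict if $T$ is orthogonal and $S_*$ is symplectic.*

*Proof.* We may assume $c>0$. Each element $h$ fixes a $T$-image of the given subspace, and this image must lie in the non-degenerate space $C_V(h)$. That space has dimension $d-c$ or $d-c+1$.

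In part 1, if the dimension is $d-c+1$ and is even, choose $h$ so that $C_V(h)$ has minus type. In part 2, if $\dim C_V(h)=k$, then the type of $[V,h]$ is prescribed. So this cannot happen when we are free to choose that type. ∎

**Lemma 4.5.** *Suppose $\omega$ is bounded. Let $Y\leqslant X$ be a factor $\mathrm{SL}_{d_i}(q^u)$ or $\Omega(V_0)$ whose dimension tends to infinity. Then $Y[Q,Y]\leqslant K$.*

*Proof.* The index of $K$ in $QX$ is $q^{O(1)}$. By [9, Theorem 5.2.2], $Y$ has no proper subgroup of such small index. So $K$ contains every $Q$-conjugate of $Y$. ∎

### 4.2. Subspace actions

**Lemma 4.6.** *If $T$ is linear, then $H\notin\mathcal C_1$.*

*Proof.* Suppose $H\in\mathcal C_1$. Then $\lg|H|\geqslant d^2/2-O(1)$. By (1) and (2), the largest $d_i$ with $i\in\mathcal B$ is $d_{i_0}=d-j$ for some $j\leqslant d/2$. The element $g_{d-j}$ shows that $H$ has a composition factor on $V$ of dimension at least $d-j$. In particular, $j\geqslant1$.

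Suppose $H$ is parabolic. It has at most three composition factors on $V$, so
$$\lg n\leqslant j(d-j)+j^2/4+O(1)\leqslant\tfrac54j(d-j)+O(1).$$
But (2) gives $2\lg m\geqslant2j(d-j)-O(j)$, which contradicts (1).

So $H$ is the stabiliser of a direct decomposition with dimensions $k$ and $d-k$, where $k\leqslant j$. Then $\lg|H|\geqslant j^2+(d-j)^2-O(1)$, and (2) gives
$$\sum_{i\in\mathcal B\setminus\{i_0\}}d_i(j-d_i)+js+2\omega\leqslant O(s+1).$$
If $j\to\infty$, then $s=0$, the only other $d_i$ equals $j$, and $\omega$ is bounded. By Lemma 4.5, $K$ contains a Sylow $p$-subgroup of $T$. This contradicts Lemma 2.4.

If $j$ is bounded, then so is $\omega$. By Lemma 4.5, $K$ contains every element of $T$ that is trivial on $W_{i_0-1}$ and on $V/W_{i_0}$. One such element is unipotent with $j$ Jordan blocks of nearly equal size. It has no direct summand of dimension $k$, so it is a derangement. ∎

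**Lemma 4.7.** *If $T$ is not linear, then $H\notin\mathcal C_1\cup\mathcal C_8$.*

*Proof.* Put $y=d-c$ and $f(x)=x(d-3x/4)$. Since $\sum_{i\in\mathcal B}d_i\leqslant y/2$, inequality (2) gives
$$2\lg m\geqslant uf(y)+2\omega-O(y+1).\tag{3}$$
The function $f$ increases to $d^2/3$ on $[0,2d/3]$, and then decreases to $f(d)=d^2/4$.

*Case 1. $H$ is the stabiliser of a totally singular $k$-space.*

Here $\lg n=uf(2k)/2+O(k)$. By Lemma 4.4 we have $y\geqslant2k$, so $f(y)\geqslant\frac34f(2k)$. Therefore
$$2\lg m-\lg n\geqslant f(y)/3-O(y)\geqslant y\,(d/12-O(1)),$$
contrary to (1).

*Case 2. $p=2$, and $H$ is $\mathrm O_d^\pm(q)<\mathrm{Sp}_d(q)$ or the stabiliser of a non-singular $1$-space in $\Omega_d^\pm(q)$.*

Here $\lg n=d+O(1)$, so (1) and (3) give $y\leqslant1$. As $y$ is even, $c=d$. Since $K\ne T$, it follows that $T$ is symplectic and $K\leqslant\mathrm O_d^\pm(q)$. Then $\lg m\geqslant d-O(1)$, contrary to (1).

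*Case 3. $H$ is the stabiliser of a non-degenerate $k$-space, with $k\leqslant d/2$.*

Here $\lg n=uk(d-k)+O(1)$. Since $f(k)=k(d-k)+k^2/4$, we obtain
$$u\bigl(f(y)-f(k)+k^2/4\bigr)+2\omega\leqslant O(y+1).\tag{4}$$
In particular $f(y)\leqslant d^2/4+O(d)$, so either $y\geqslant d-O(1)$ or $y\leqslant d/3+O(1)$. The elements $g_e$ show that $c$, and each $2d_i$ with $i\in\mathcal B$, is at most $d-k+6$.

Suppose $y\geqslant d-O(1)$. Then (4) forces $k=d/2-o(d)$, and (2) gives $\lg\delta(K,T)\leqslant ud^2/8+o(d^2)$. But $\lg|H|\geqslant ud^2/4-O(d)$, a contradiction.

Hence $k-6\leqslant y\leqslant d/3+O(1)$. In this range, the slope of $f$ lies between $d/2-O(1)$ and $d$. So (4) gives $k=O(\sqrt d)$, and then Lemma 4.4 gives $y\geqslant k$. Applying (4) again shows that $y=k$, and that $k$ and $\omega$ are bounded. It also shows that $c/2$ cannot be subtracted in (2).

By part 4 of Lemma 4.3 and part 2 of Lemma 4.4, we now have $S_*=\Omega(V_0)\leqslant X$. Thus $k=2w$, where $w=\dim W$. By Lemma 4.5, $K$ contains the pointwise stabiliser of $W$ in $T$.

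Write $V=V_1\perp V_2$, with $V_1$ hyperbolic of dimension $2w(k+1)$. On $V_1$, take a unipotent element of the Levi subgroup $\mathrm{GL}_{w(k+1)}(q^u)$ with $w$ blocks of size $k+1$. On $V_2$, take a unipotent element of $\Omega(V_2)$ with a single block, or, in the even-dimensional orthogonal case, with two blocks of size greater than $k$.

The product of these elements fixes a totally singular $w$-space pointwise, so it is conjugate into $K$. All its blocks have size greater than $k$, so it is a derangement. ∎

### 4.3. Other large stabilisers

**Lemma 4.8.** *$H$ is not a $\mathcal C_2$-subgroup whose summands have dimension $a\to\infty$.*

*Proof.* Suppose it is. An element $g_e$ that preserves such a decomposition fixes every summand, since it has prime order and its non-trivial eigenvalues are simple.

Suppose first that $T$ is linear, or that there are two totally singular summands. Then $c=0$, by Lemma 4.4 in the second case, and $d_i\leqslant a$ for $i\in\mathcal B$. Also $\lg|H|\geqslant uad/\kappa-O(1)$, because $|\mathrm{GL}_a(q)|>q^{a^2}/4$ and $b!/4^b$ is bounded away from zero. So (1) and (2) give
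$$u\sum_{i\in\mathcal B}d_i(a-d_i)+uas/\kappa+2\omega\leqslant O(s+1).$$
Thus $s=0$, every $d_i$ equals $a$, and $\omega$ is bounded. By Lemma 4.5, $K$ contains a Sylow $p$-subgroup of $T$. This contradicts Lemma 2.4.

In the remaining case the decomposition is orthogonal. The elements $g_e$ show that $c$, and each $2d_i$ with $i\in\mathcal B$, is at most $a+6$. Since $a\leqslant d/2$, inequality (2) gives
$$\lg\delta(K,T)\leqslant ua(d+c)/4+O(d)\leqslant3uad/8+O(d).$$
But $\lg|H|\geqslant uad/2-O(d)$, contrary to (1). ∎

**Lemma 4.9.** *$H$ is none of the following:*

- *a $\mathcal C_3$-subgroup defined by a field extension of bounded degree;*
- *a $\mathcal C_4$-subgroup with a tensor factor of bounded dimension;*
- *a $\mathcal C_5$-subgroup defined by a subfield of index $o(d)$;*
- *a $\mathcal C_8$-subgroup of a linear group.*

*Proof.* In each case $(\lg|H|)/d\to\infty$. So by (1) and (2), either $\mathcal B\neq\emptyset$ or $c>0$. In particular, $K$ contains $g_3$ and $g_5$.

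For $\mathcal C_3$, let $k$ be the prime degree of the extension. An element of $H$ that is not linear over the larger field has $\nu\geqslant d/2$. For a semisimple element that is linear over it, each homogeneous component has dimension divisible by $k$. So $g_e$ is a derangement whenever $e\in\{3,5\}$ and $e\neq k$.

For $\mathcal C_4$, we use [13, Lemma 3.7]:
$$\nu(x_1\otimes x_2)\geqslant\nu(x_1)\dim V_2\qquad\text{on }V_1\otimes V_2.\tag{5}$$
Let $\dim V_1$ be bounded. If $g_3$ is conjugate to $x_1\otimes x_2$, then $x_1$ is scalar by (5). So $g_3$ has no simple eigenvalue, which is false.

For $\mathcal C_5$ and $\mathcal C_8$, put $q_1=q^u$ and $N=q_1^2+q_1+1$. Lift an element of order $N$ in $\mathrm{SL}_3(q_1)$ to a $p'$-element $g\in K$. Its non-trivial eigenvalues are the $\zeta^{q_1^i}$, where $\zeta$ has order $N$. In the non-linear cases there are three more, each of the form $\zeta^{-p^j}$.

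Suppose $g$ is conjugate into $H$. The eigenvalue $1$ has multiplicity greater than $d/2$, so scalar factors may be ignored. For $\mathcal C_5$, the spectrum of $g$ is then stable under $\lambda\mapsto\lambda^{q_0}$, where $\mathbb F_{q_0}$ is a proper subfield of $\mathbb F_{q_1}$. For $\mathcal C_8$, it is stable under $\lambda\mapsto\lambda^{-1}$ or $\lambda\mapsto\lambda^{-\sqrt q}$.

Since $N>q_1^2$, the least positive power of $p$ congruent to $1$ modulo $N$ is $q_1^3$, and no power of $p$ is congruent to $-1$. So none of these maps preserves the spectrum. ∎

### 4.4. Small stabilisers

**Lemma 4.10.** *$H$ is not a $\mathcal C_5$-subgroup with $q=q_0^k$, where $k$ is prime and $d=O(k)$.*

*Proof.* Suppose it is. Let $T_0\leqslant H$ be the classical group of the same type as $T$ over the subfield, so that $|H:T_0|\leqslant d^{O(1)}$. For a prime $\ell\ne p$, let $e$ be the order of $q_0$ modulo $\ell$. Call $\ell$ *bad* if it divides $2k|H:T_0|$, or if $\ell\leqslant d$ and $k\mid e$. There are $O(\log d)$ bad primes.

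Suppose $\ell$ is not bad. If $k\nmid e$, the order formulae give $|T|_\ell=|T_0|_\ell$, so $|K|_\ell\leqslant|H|_\ell$.

If $k\mid e$, then $\ell>d$. A Sylow $\ell$-subgroup of $H$ is then a product of $b$ cyclic groups of equal order, for some $b\geqslant0$. These act fixed-point-freely on independent subspaces of equal dimension. So $\dim[V,x]$ takes $b$ non-zero values on this subgroup. By part 3 of Lemma 2.1, a Sylow $\ell$-subgroup of $K$ is abelian of rank at most $b$. Comparing exponents again gives $|K|_\ell\leqslant|H|_\ell$.

Using part 1 of Lemma 2.1 for the bad primes, we obtain
$$m\geqslant n_{p'}\exp\bigl(-O(d\log^2d)\bigr).$$
Let $r\geqslant(d-1)/2$ be the rank of the ambient algebraic group. The order formulae give $n_{p'}/n_p\geqslant(q/q_0)^rd^{-O(1)}$, and the logarithm of the right side is at least a positive multiple of $d^2$. Hence $m^2/n\to\infty$, contrary to (1). ∎

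*Proof of Proposition 4.1.* By Lemmas 4.6–4.10, we may assume that $H$ is one of the following:

- a $\mathcal C_2$-subgroup with summands of bounded dimension $a$;
- a $\mathcal C_3$-subgroup whose degree tends to infinity;
- a $\mathcal C_4$-subgroup in which the dimensions of both factors tend to infinity;
- a member of $\mathcal C_6\cup\mathcal C_7\cup\mathcal S$.

In every case $\lg|H|=o(d^2)$.

*Step 1: $\lg|K|_{p'}=o(d^2)$.* Fix $\eta>0$. For a prime $\ell\neq p$, let $e$ be the order of $q_1=q^u$ modulo $\ell$. The primes with $e\leqslant\eta d$ contribute at most
$$d!\,q_1^{2d}\prod_{e\leqslant\eta d}(q_1^e-1)^{d/e}\leqslant q^{2\eta d^2+o(d^2)}$$
to $|\mathrm{GL}_d(q_1)|$. If $e>\eta d$, a Sylow $\ell$-subgroup of $\mathrm{GL}_d(q_1)$ is abelian of rank less than $1/\eta$. Comparing exponents then gives $|K|_\ell\leqslant|H|_\ell^{1/\eta}$. So $\lg|K|_{p'}\leqslant2\eta d^2+o(d^2)$ for every $\eta>0$.

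*Step 2: a unipotent derangement.* Put $b=\lfloor d/2\rfloor-1$, and consider a natural Levi subgroup $\mathrm{SL}_b(q^u)\leqslant T$. We claim that, for some bounded $j$, its elements with Jordan form $(j,1^{b-j})$ are derangements.

For $\mathcal C_2$, take any $j>a$ that is prime to $p$, and apply $(*)$.

On a fully deleted permutation module, the largest block of a $p$-element has size between $p^i-2$ and $p^i$ for some $i$. As none of $20,21,22$ is a prime power, we may take $j=20$.

In the other cases we take $j=2$, since $\nu(x)\geqslant\nu_0$ for all non-scalar $x\in H$, where $\nu_0\to\infty$. For $\mathcal S$ this was quoted above. For $\mathcal C_4$ it follows from (5). For $\mathcal C_3$ of degree $k$, we have $\nu(x)\geqslant\min\{k,d/2\}$.

For $\mathcal C_6$ and $\mathcal C_7$, let $E$ be the normal subgroup of symplectic type extended by scalars, or the base group of the tensor decomposition, respectively. Non-scalar elements of $E$ have $\nu\geqslant\sqrt d$. Every element $x\in H\setminus E$ has a non-scalar commutator with some $x'\in E$, and $\nu([x,x'])\leqslant2\nu(x)$. This proves the claim.

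*Step 3.* Conjugate $K$ so that one of its Sylow $p$-subgroups lies in a Sylow $p$-subgroup of $T$ containing the unitriangular subgroup of $\mathrm{SL}_b(q^u)$. By Step 2 and Lemma 2.3, $\lg m_p\geqslant\frac14\lfloor b/2j\rfloor^2$. This is at least a positive multiple of $d^2$. Since $|T|_p^2\leqslant|T|$, Step 1 gives
$$\delta(K,T)\leqslant|K|_{p'}^2/m_p^2\to0,$$
contrary to (1). ∎

## 5. Alternating and symmetric groups

**Proposition 5.1.** *There is no critical sequence in which each $T=A_d$ acts as the socle of a primitive group.*

*Proof.* Suppose there is one. We divide into cases according to how a point stabiliser of the primitive group acts on $\{1,\dots,d\}$.

*Case 1. It is intransitive.*

Then $n=\binom dk$ with $k<d/2$, and $m<n/2$ for large $d$. By [3, Theorem 5.2A], a subgroup of $A_d$ of index less than $\frac12\binom dk$ fixes a set of some size $j<k$ and contains the alternating group on its complement. We apply this to $K$.

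If $j\leqslant k-2$, then $K$ contains a cycle of length greater than $d-k$, which is a derangement. So $j=k-1$. If $k\leqslant2$, an even permutation of the complement with all cycles of length at least $3$ is a derangement. If $k\geqslant3$, then
$$\frac{m^2}{n}\geqslant\binom d{k-1}\frac{k}{d-k+1}\geqslant d-1,$$
contrary to (1).

*Case 2. It is transitive and imprimitive, with blocks of size $a$.*

The $3$-cycles in $K$ generate a product of alternating groups on disjoint sets $\Delta_1,\dots,\Delta_t$, and $K$ permutes these sets. Let $\Delta_0$ be the complement of their union. A cycle of odd length $a+1$ or $a+2$ is a derangement, so $3\leqslant|\Delta_i|\leqslant a+1$ for $i\geqslant1$.

The pointwise stabiliser of $\Delta_1\cup\dots\cup\Delta_t$ in $K$ contains no $3$-cycle. By Bochert's argument, it has a base of size at most $|\Delta_0|/2$. Indeed, if a smallest base were larger, there would be two elements whose supports meet in exactly one point, and their commutator would be a $3$-cycle. Hence
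$$|K|\leqslant d^{|\Delta_0|/2}\prod_{i\geqslant1}\bigl(d\cdot|\Delta_i|!\bigr).$$

For large $d$, we have $(d\cdot j!)^{1/j}\leqslant\sqrt d$ when $3\leqslant j\leqslant d^{1/3}$. For larger $j$, we have $(d\cdot j!)^{1/j}=(1+o(1))\,j/\mathrm e$. Therefore
$$|K|^{1/d}\leqslant(1+o(1))\max\{\sqrt d,\ a/\mathrm e\}.$$
Moreover, $|T|^{1/d}\sim d/\mathrm e$, while $|H|^{1/d}\to\infty$ and $|H|^{1/d}\geqslant(1-o(1))\,a/\mathrm e$. So
$$\left(\frac{\delta(K,T)}{|H|}\right)^{1/d}\leqslant\frac ad+o(1)\leqslant\frac12+o(1),$$
contrary to (1).

*Case 3. It is primitive.*

By [2], every non-identity element of $H$ moves at least $(\sqrt d-1)/2$ points. The same is then true of $K$. By [8, Theorem A], a subgroup of $S_d$ of minimal degree at least $\log_2d$ has order at most $2^{10d}$. Thus $\delta(K,T)\to0$, contrary to (1). ∎

## 6. Proof of Theorem 2

*Proof of Theorem 2.* Suppose the theorem fails for some $\varepsilon$. The socle of a primitive group is transitive, and $K\cap T$ is a fixer of $T$. So the counterexamples give a critical sequence $(T,H\cap T,K\cap T)$.

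By the classification of finite simple groups and Propositions 4.1 and 5.1, we may assume that $T$ is of Lie type and bounded rank. Theorem 5 then shows that $T=\mathrm{PSL}_2(q)$ with $q$ even, that $H\cap T\leqslant D_{2(q-1)}$, and that $K\cap T$ is as stated.

By Lemma 3.2, the largest subgroup of odd order in $H\cap T$ is non-trivial. It is normal in $H$, so by maximality $H$ is its normaliser in $G$. Hence $H\cap T=D_{2(q-1)}$, and these groups are not counterexamples. ∎

*Proof of Corollaries 3 and 4.* Let $\mathcal E$ be the set of non-abelian simple groups of order less than $N(1/\sqrt2)$.

Suppose $T\notin\mathcal E$ is the socle of an almost simple primitive group of degree $n$. We claim that every fixer of $T$ has index greater than $\sqrt{2n}$. By Theorem 2, we need only consider the exceptional action, where $n=q(q+1)/2$. There every proper subgroup has index at least $q+1>\sqrt{2n}$. This proves the claim.

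Since $|G:K|\geqslant|T:K\cap T|$, we get $\rho_0(G)<1/\sqrt2$ for all but finitely many almost simple primitive groups. Part 1 of Corollary 4 follows.

Now let $G$ be any primitive group, and let $K$ be a fixer. If $G$ has a regular subgroup, then that subgroup meets $K$ trivially, so $|G:K|\geqslant n\geqslant\sqrt{2n}$.

Otherwise, by the O'Nan–Scott theorem (compare [7, Theorem 2.10]), the socle is $T^k$ acting coordinatewise on $\Omega=\Sigma^k$. Here $T$ is the socle of an almost simple primitive group on $\Sigma$. Each projection $K_i$ of $K\cap T^k$ is a fixer of $T$, and
$$|G:K|\geqslant|T^k:K\cap T^k|\geqslant\prod_{i=1}^k|T:K_i|.$$
If $T\notin\mathcal E$, the product exceeds $(2|\Sigma|)^{k/2}\geqslant\sqrt{2n}$. This proves Corollary 3.

If $T\in\mathcal E$, the product is at least $2^k$ by Jordan's theorem, while $n\leqslant N(1/\sqrt2)^k$. This proves part 2 of Corollary 4. ∎
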